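# A Pathwise Treatment of Interconnection in Open Linear Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Noisy linear systems can be combined in two ways. Willems interconnects them by merging coarse $\sigma$-algebras, while Stein and Samuelson compose them by a pushout in their category of extended Gaussian maps. The main theorem of Stein and Samuelson says that the two operations agree.

We give a short, self-contained proof by *fixing the value of the noise*. Each morphism then becomes an ordinary relation, and the pushout becomes composition of relations. The interconnection, the categorical composite and its marginal are all read off from one set of solutions. No Gaussian calculation and no nondegeneracy assumption is needed.

## 1. Introduction

When two components share a variable, there are several accounts of what they do together.

1. **Relational composition** applies in the absence of noise. We intersect the solution sets of the components and project away the shared variable.
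2. **Interconnection** [Wil13] applies to probability spaces with few events. We generate a joint $\sigma$-algebra, multiply probabilities, and keep the events that do not involve the shared variable.
3. **Categorical composition** [SS23, SS25] applies to cospans of linear maps carrying a Gaussian distribution. We take a pushout and convolve the distributions there.

Stein and Samuelson [SS25, Section 5.2] prove that the second and third accounts agree, by comparing the resulting $\sigma$-algebras and measures. We reduce both to the first.

**Example 1.1 (Resistor and voltmeter).** Attach a noisy voltmeter with reading $M$ to Willems' noisy resistor:
$$V = RI+\epsilon,\qquad M=V+\eta,$$
where $\epsilon\sim\mathcal N(0,\sigma^2)$ and $\eta\sim\mathcal N(0,\rho^2)$ are independent. None of $I,V,M$ is a random variable, since nothing determines the current. The *set of all solutions*, however, is a well-defined random line in $\mathbb R^3$. Its projection to the $(I,M)$-plane is the random line $M=RI+\epsilon+\eta$, which describes the composite device.

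### 1.1 Contribution

We turn this example into a proof of the full theorem (Theorem 4.2). It rests on two propositions of a few lines each.

1. A random coset determines a stochastic system, and projecting the coset marginalizes the system (Proposition 2.3).
2. For each value of the noise, extended Gaussian maps compose as relations (Proposition 3.4).

The first involves no pushouts and the second involves no events. Because of this separation, we never transport a $\sigma$-algebra through a pushout, and we never compute the cospan of the composite that retains the shared variable.

From [Wil13, SS25] we take only definitions. The use of random sets goes back to Dempster [Dem67]. Section 5 attributes the other ingredients.

### 1.2 Outline

Section 2 treats stochastic systems and random cosets, and Section 3 treats extended Gaussian maps. Section 4 proves the theorem. Section 5 compares the proof with earlier work. The appendix checks two conventions about names and is not used in the proof.

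## 2. Open Stochastic Systems

*Notation.* Spaces are finite-dimensional real vector spaces, and $r[A]$ is the image of a set $A$ under $r$. Identities between random objects are meant at every sample point. Gaussian distributions may be degenerate.

We use three textbook facts [Kal02, Chapter 1]. Borel rectangles generate the Borel sets of a product. Taking preimages commutes with generating a $\sigma$-algebra. A probability measure is determined by its values on a generating family closed under finite intersections.

### 2.1 Linear systems

A *stochastic system* is a probability space $(U,\mathcal E,\mu)$. A set $E\subseteq U$ is *invariant* under a subspace $\mathbb D$ if $E+\mathbb D\subseteq E$. We write $\mathcal B_{\mathbb D}(U)$ for the $\sigma$-algebra of invariant Borel sets. A system with this $\sigma$-algebra is *linear* with *fibre* $\mathbb D$. It is *Gaussian* if its measure is the restriction of a Gaussian distribution on $U$.

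**Definition 2.1** ([SS25]). Let $r:U\to U'$ be a linear surjection.

1. The *pullback* $r^{-1}(\psi)$ of a Borel distribution $\psi$ on $U'$ is the system on $U$ with events $r^{-1}(H)$, for $H$ Borel, and probabilities $\psi(H)$.
2. The *marginal* of $(U,\mathcal E,\mu)$ along $r$ is the system on $U'$ whose events are all subsets $H$ with $r^{-1}(H)\in\mathcal E$, with probabilities $\mu(r^{-1}(H))$.

### 2.2 Random cosets

**Definition 2.2.** A *random coset* in $U$ is a random set $C=\xi+\mathbb D$, where $\xi$ is a random vector and $\mathbb D$ is a fixed subspace. Its system is
$$\mathsf{Sys}(C)=\big(U,\ \mathcal B_{\mathbb D}(U),\ E\mapsto\Pr(C\subseteq E)\big).$$

For invariant $E$, the condition $C\subseteq E$ just says $\xi\in E$. So this is a probability space, whose measure is a restriction of the law of $\xi$. It depends only on the random set $C$, since $\mathbb D$ is the set of differences of points of $C$.

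**Proposition 2.3.** *Let $r:U\to U'$ be a linear surjection.*

1. *If $\epsilon\sim\psi$ is a random vector in $U'$, then the solution set $\{r=\epsilon\}$ is a random coset of $\ker r$, and its system is $r^{-1}(\psi)$.*
2. *If $C$ is a random coset in $U$, then $r[C]$ is a random coset, and its system is the marginal of $\mathsf{Sys}(C)$ along $r$.*

*Proof.* Choose a linear map $s$ with $rs=\mathsf{id}$. Every $H\subseteq U'$ equals $s^{-1}(r^{-1}(H))$, so $H$ is Borel if and only if $r^{-1}(H)$ is.

(1) We have $\{r=\epsilon\}=s\epsilon+\ker r$. The sets invariant under $\ker r$ are exactly the preimages $r^{-1}(H)$, and such a set contains $\{r=\epsilon\}$ if and only if $\epsilon\in H$.

(2) If $C=\xi+\mathbb D$, then $r[C]=r\xi+r[\mathbb D]$. Since $r$ is onto, $H$ is invariant under $r[\mathbb D]$ if and only if $r^{-1}(H)$ is invariant under $\mathbb D$. Finally, $r[C]\subseteq H$ if and only if $C\subseteq r^{-1}(H)$. ∎

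In particular, $r^{-1}(\psi)$ has fibre $\ker r$. It is a Gaussian system when $\psi$ is Gaussian, because $s\epsilon$ is then Gaussian.

## 3. Extended Gaussian Maps

### 3.1 Decorated cospans

**Definition 3.1** ([SS23, SS25]). A morphism $F=(f,\psi,p):X\to Y$ of $\mathsf{GaussEx}$ consists of linear maps
$$X\xrightarrow{\,f\,}P\xleftarrow{\,p\,}Y$$
with $p$ onto, and a Gaussian distribution $\psi$ on $P$. It is identified with $(\tau f,\tau_*\psi,\tau p)$ for every linear isomorphism $\tau$ out of $P$.

1. For $G=(g,\chi,q):Y\to Z$ with apex $Q$, the pushout of $p$ and $g$ is
$$W=(P\times Q)/\{(py,-gy):y\in Y\},\qquad i_1c=[c,0],\quad i_2d=[0,d].$$
The composite is $F;G=(i_1f,\ (i_1)_*\psi+(i_2)_*\chi,\ i_2q)$, where $+$ is convolution.
2. The tensor is $(f,\psi,p)\otimes(f',\psi',p')=(f\times f',\psi\otimes\psi',p\times p')$.
3. A linear map $h$ gives the morphism $(h,\delta_0,\mathsf{id})$. This defines the identities and $\mathsf{copy}_Y:y\mapsto(y,y)$.

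**Definition 3.2** ([SS25]). The *name* $\lceil F\rceil$ of $F=(f,\psi,p)$ is the system on $X\times Y$ obtained by pulling back $\psi$ along the surjection $(x,y)\mapsto py-fx$.

The name does not depend on the representative, since $(\tau r)^{-1}(\tau_*\psi)=r^{-1}(\psi)$.

### 3.2 Morphisms as random relations

**Definition 3.3.** Let $F=(f,\psi,p)$ and let $\epsilon\sim\psi$ be a random vector. The *realization* of $F$ with *noise* $\epsilon$ is the random relation
$$F_\epsilon=\{(x,y):py=fx+\epsilon\}.$$

By Proposition 2.3(1), every realization is a random coset and recovers the name:
$$\mathsf{Sys}(F_\epsilon)=\lceil F\rceil.\tag{3.1}$$

We also write a semicolon for composition of relations.

**Proposition 3.4.** *Let $F=(f,\psi,p):X\to Y$ and $G=(g,\chi,q):Y\to Z$, and let $\epsilon\sim\psi$ and $\eta\sim\chi$ be independent. Then $F_\epsilon;G_\eta$ is the realization of $F;G$ with noise $i_1\epsilon+i_2\eta$.*

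*Proof.* By independence, this noise has the required law. By the definition of $W$, we have $i_1c=i_2d$ exactly when $(c,d)=(py,gy)$ for some $y$. Hence
$$
\begin{aligned}
i_2qz=i_1fx+i_1\epsilon+i_2\eta
&\iff i_1(fx+\epsilon)=i_2(qz-\eta)\\
&\iff \exists y:\ py=fx+\epsilon\ \text{ and }\ qz=gy+\eta.\qquad∎
\end{aligned}
$$

## 4. Interconnection

### 4.1 Complementarity

**Definition 4.1** ([Wil13]). Systems $(U,\mathcal E_1,\mu_1)$ and $(U,\mathcal E_2,\mu_2)$ are *complementary* if, for nonempty $E_1\in\mathcal E_1$ and $E_2\in\mathcal E_2$, the set $E_1\cap E_2$ determines both $E_1$ and $E_2$. Their *interconnection* has the $\sigma$-algebra generated by all the sets $E_1\cap E_2$, and a measure $\mu$ satisfying
$$\mu(E_1\cap E_2)=\mu_1(E_1)\,\mu_2(E_2).$$

There is at most one such measure, because these generators are closed under intersection. In our case the proof will exhibit it. The word "nonempty" is left implicit in [SS25]. Without it, the identity $\emptyset\cap\emptyset=\emptyset\cap U$ would rule out every pair of systems.

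### 4.2 Composition as interconnection

To *weaken* a system on $X\times Y$ to $X\times Y\times Z$, replace each event $E$ by $E\times Z$ and keep its probability. Systems on $Y\times Z$ are weakened in the same way.

**Theorem 4.2** (Stein and Samuelson [SS25, Section 5.2]). *Let $F=(f,\psi,p):X\to Y$ and $G=(g,\chi,q):Y\to Z$ be morphisms of $\mathsf{GaussEx}$, and weaken their names to $X\times Y\times Z$.*

1. *The weakened names have fibres $\{(x,y,z):fx=py\}$ and $\{(x,y,z):gy=qz\}$, and they are complementary.*
2. *Their interconnection is $\lceil F;\mathsf{copy}_Y;(\mathsf{id}\otimes G)\rceil$.*
3. *Its marginal along the projection $\pi:X\times Y\times Z\to X\times Z$ is $\lceil F;G\rceil$.*

*Proof.* (1) Define $r=(a,b):X\times Y\times Z\to P\times Q$ by
$$a(x,y,z)=py-fx,\qquad b(x,y,z)=qz-gy.$$
This map is onto: to reach $(c,d)$, take $x=0$, solve $py=c$, and then solve $qz=gy+d$. The weakened names are $a^{-1}(\psi)$ and $b^{-1}(\chi)$, so their fibres are $\ker a$ and $\ker b$. Their events intersect in the sets
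$$a^{-1}(A)\cap b^{-1}(B)=r^{-1}(A\times B)\qquad(A,B\text{ Borel}).\tag{4.1}$$
Since $r$ is onto, this set determines $A\times B$, and a nonempty rectangle determines its sides. This proves complementarity.

(2) The sets (4.1) generate the $\sigma$-algebra of $r^{-1}(\psi\otimes\chi)$ and have probability $\psi(A)\chi(B)$ there. So this pullback is the interconnection. Take independent $\epsilon\sim\psi$ and $\eta\sim\chi$. By Proposition 2.3(1), the interconnection is $\mathsf{Sys}(C)$, where
$$C=\{r=(\epsilon,\eta)\}=\{(x,y,z):(x,y)\in F_\epsilon,\ (y,z)\in G_\eta\}.$$
The realization $(\mathsf{copy}_Y)_0$ duplicates $y$. The realization $(\mathsf{id}\otimes G)_{(0,\eta)}$ keeps its first input and applies $G_\eta$ to the second. Thus, as a relation from $X$ to $Y\times Z$,
$$C=F_\epsilon\,;(\mathsf{copy}_Y)_0\,;(\mathsf{id}\otimes G)_{(0,\eta)}.$$
Apply Proposition 3.4 twice. The noise produced by the first application is a function of $\epsilon$, so it is independent of $(0,\eta)$. Hence $C$ is a realization of $F;\mathsf{copy}_Y;(\mathsf{id}\otimes G)$, and (3.1) gives the claim.

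(3) By Proposition 2.3(2), the marginal is $\mathsf{Sys}(\pi[C])$. But $\pi[C]=F_\epsilon;G_\eta$ is a realization of $F;G$ by Proposition 3.4, so (3.1) gives the claim again. ∎

**Example 4.3.** In Example 1.1, $\pi[C]$ is the line $M=RI+\epsilon+\eta$. The marginal therefore has the events $\{M-RI\in A\}$, with probabilities $\mathcal N(0,\sigma^2+\rho^2)(A)$.

Now replace the resistor by a completely unknown component, with apex $P=0$. Then $C$ is the plane $M=V+\eta$, which projects onto all of $\mathbb R^2$. The only events of the marginal are $\emptyset$ and $\mathbb R^2$. In both cases the direction of the projected coset gives the $\sigma$-algebra.

### 4.3 Beyond Gaussian noise

The proof uses no property of the distributions $\psi$ and $\chi$. Theorem 4.2 therefore holds verbatim if Definition 3.1 allows arbitrary Borel probability measures.

Surjectivity does matter. Two independent equations $x=\epsilon$ and $x=\eta$ with standard normal noise almost surely have no common solution. Such non-complementary interconnections require conditioning, for which see [SS23, SZPS24].

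## 5. Related Work and Wider Context

### 5.1 The original proof

The only earlier proof of Theorem 4.2 known to us is in the appendix of [SS25]. It has three stages.

1. Complementarity is deduced from Willems' criterion that the two fibres span the whole space. The existence of the interconnection is also imported.
2. A block-matrix cospan for $F;\mathsf{copy}_Y;(\mathsf{id}\otimes G)$ is written down. Its $\sigma$-algebra is compared with that of the interconnection by two inclusions, one of them a monotone class argument.
3. The marginal is compared with $\lceil F;G\rceil$ by two further inclusions and a calculation of probabilities. One inclusion requires descending a Borel subset of $P\times Q$ to the pushout.

The map $r$ and the description of the pushout as a quotient both occur in that proof, and we retain them. Equation (4.1) replaces the two imported results of the first stage. The comparisons in the other two stages become instances of one identity between relations, Proposition 3.4.

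Stein and Samuelson also draw a string-diagram derivation valid in hypergraph categories. As they point out, $\mathsf{GaussEx}$ is not one. To use that derivation in a larger category, such as those of [SS23, SZPS24], one would still have to identify its multiplication with Definition 4.1.

### 5.2 Random sets and linear relations

Assigning to $E$ the probability that a random set lies inside $E$, and combining independent random sets by intersection, are ideas of Dempster [Dem67]. Their linear Gaussian form is the theory of Gaussian belief functions and Gaussian hints [Liu95, KM08], where marginalization is projection. In that language, $\mathsf{Sys}(C)$ is the belief function of $C$ restricted to the invariant Borel sets. Our contribution is to apply this viewpoint to the pushout composition of $\mathsf{GaussEx}$ and so obtain the proof above.

Proposition 2.3(1), including its proof by a linear section, is the kernel representation of [SS25, Section 2.2] in the language of random cosets. Proposition 2.3(2) is the measure-theoretic counterpart of the rule $M_*(\psi+\mathbb D)=M_*\psi+M[\mathbb D]$, which is introduced there as a definition. The noiseless case of Proposition 3.4 is the familiar correspondence between cospans and linear relations [Fon18], [SS25, Section 4.2]. In control theory, stochastic behaviors defined one sample point at a time appear in [FOP+22].

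## 6. Appendix

In [SS25] the name is described both by the formula of Definition 3.2 and as a state. A state $(0,\varphi,t):0\to U$ is read as the system $t^{-1}(\varphi)$. The uninformative state $u_X:0\to X$ is the one with apex $0$.

**Proposition 6.1.** *The system of the state $u_X;\mathsf{copy}_X;(\mathsf{id}\otimes F)$ is $\lceil F\rceil$. Moreover, $\lceil F\rceil$ determines the morphism $F:X\to Y$.*

*Proof.* The realization of $u_X$ is all of $X$. By Proposition 3.4, the composite state has the realization $F_\epsilon\subseteq X\times Y$. By Proposition 2.3(1), its system is $\mathsf{Sys}(F_\epsilon)=\lceil F\rceil$.

Suppose that $(f,\psi,p)$ and $(f',\psi',p')$ have the same name. The surjections $t(x,y)=py-fx$ and $t'(x,y)=p'y-f'x$ then have the same kernel, namely the smallest event containing $0$. So $t'=\tau t$ for an isomorphism $\tau$. This gives $f'=\tau f$ and $p'=\tau p$, and equality of the probabilities gives $\psi'=\tau_*\psi$. ∎
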